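\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bPic}{\mathbf{Pic}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
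\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Albanese cokernel and semistable reduction]{Lichtenbaum duality for varieties with semistable reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cokernel of the Albanese map on zero-cycles for varieties over a $p$-adic field that have a strictly semistable projective model. For a split model, its dual is generated by torsors under the flat closure of the Picard variety and by symbols coming from the dual complex, and its order is a product of three explicit factors. For good reduction, this order is the $(p-1)$-th power of the order of the $u$-power torsion in the second Breuil--Kisin cohomology group. We also show that, with no condition on the reduction, every open subgroup of the group of points of an abelian variety is the image of an Albanese map.
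\end{abstract}
\maketitle

\section{Introduction}

Fix a finite extension $K$ of $\Q_p$, with ring of integers $\OO$, uniformizer $\pi$ and residue field $k$ of order $q$. Let $X$ be a smooth projective geometrically connected $K$-variety of dimension $d\ge1$, with Picard variety $A$. The map
\[
\alb_X:\CH_0(X)^0\to\Alb_X(K)
\]
has open image and finite cokernel \cite{SSu}. Tate duality identifies the Pontryagin dual of this cokernel with
\[
\Ann(X)=\{\alpha\in H^1(K,A):\langle\alb_X(z),\alpha\rangle=0\text{ for all }z\in\CH_0(X)^0\}.
\]
For curves, Lichtenbaum \cite{Li} proved
\begin{equation}
\Ann(X)\cong\coker\bigl(\Pic(\overline X)^{G_K}\to\NS(\overline X)^{G_K}\bigr).\tag{L}
\end{equation}

Kai \cite{Kai} conjectured (L) in every dimension, and proved it when $X$ has a smooth projective model whose Picard scheme is smooth. He also proved that $\alb_X$ is surjective when $X$ has good reduction and $v_K(p)<p-1$. Krishna and Majumder \cite[Theorem 1.6]{KM} have carried the first of these theorems to characteristic $p$, under the same hypotheses. Colliot-Th\'el\`ene \cite{CT} gives examples of non-surjectivity among Severi--Brauer schemes over curves.

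\medskip
We remove the hypothesis on the Picard scheme and allow semistable reduction, with arbitrary ramification. The right side of (L) then has to be replaced by a group built from the model.

By a \emph{semistable model} we mean a regular flat projective $\OO$-model $\cX$ of $X$ whose special fiber $Z=\bigcup_{i\in I}Z_i$ is a reduced divisor with simple normal crossings. Its \emph{strata} are the connected components of the non-empty intersections of the $Z_i$. We call $\cX$ \emph{split} if they are geometrically connected. A smooth model is split, and any semistable model splits over an unramified extension. A split model, with dual complex $\Gamma$, has the following invariants.
\begin{itemize}
\item $P$ is the schematic closure of $A$ in $\bPic^\tau_{\cX/\OO}$. It is a flat group scheme, not always smooth.
\item If $\cA$ is the N\'eron model of $A$, the identity of $A$ extends to $\cA^0\to P$. Writing $\omega$ for the cotangent module along the unit section, put
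\[
\delta=\length\ker(\omega_P\to\omega_{\cA})-\length\coker(\omega_P\to\omega_{\cA}).
\]
\item A class $\chi\in H^1(\Gamma,\Z/n)$ gives an \'etale cover of $\cX$, hence a homomorphism $\hat\chi:\mu_n\to\bPic^\tau_{\cX/\OO}$ (\S\ref{models}). Let $\Sigma\subset H^1(\Gamma,\Q/\Z)$ be the group of those $\chi$ for which $\hat\chi$ factors through $P$, and let $\Sigma_{\rm div}$ be its maximal divisible subgroup. For $\chi\in\Sigma[n]$ and $f\in K^\times$, the \emph{symbol} $(\chi,f)\in H^1(K,A)$ is the image under $\hat\chi$ of the Kummer class of $f$.
\item An Albanese morphism extends to a map from the smooth locus of $\cX$ to the N\'eron model of $\Alb_X$. So each $Z_i$ gives an element of the component group of that N\'eron model. Let $F$ be the quotient of the component group by the differences of these elements.
\end{itemize}

\begin{theorem}[see Theorem \ref{main}]\label{introA}
If $X$ has a split semistable model, then $\coker(\alb_X)$ is canonically Pontryagin dual to the image of
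\[
H^1_{\rm fppf}(\OO,P)\oplus(\Sigma\otimes K^\times)\longrightarrow H^1(K,A),
\]
and
\[
\#\coker(\alb_X)=q^{\delta}\cdot\#F\cdot\#(\Sigma/\Sigma_{\rm div}).
\]
\end{theorem}

For a non-split model, Theorem \ref{nonsplit} describes $\Ann(X)$ by this group over a splitting field together with $\#I-1$ further conditions. For a smooth model the answer is simpler. Let $H^i_\Delta(\cX)$ denote prismatic cohomology over the Breuil--Kisin ring $\fS=W(k)[[u]]$.

\begin{theorem}[see Theorem \ref{good}]\label{introB}
If $X$ has a smooth projective model $\cX$, then $\coker(\alb_X)$ is dual to $H^1_{\rm fppf}(\OO,P)$, and
\[
\#\coker(\alb_X)=\bigl(\#H^2_\Delta(\cX)[u^\infty]\bigr)^{p-1}.
\]
The map $\alb_X$ is surjective if and only if $P$ is smooth.
\end{theorem}

In particular, both sides of (L) vanish under Kai's hypotheses. Apart from the prismatic formula, Theorems \ref{introA} and \ref{introB} also hold in characteristic $p$ (Remark \ref{charp}).

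Like Kai's proof of his surjectivity theorem \cite[\S4]{Kai}, our proof starts by cutting out a curve in the model. Kai uses $v_K(p)<p-1$ to make the resulting sequence of N\'eron models exact. We measure its failure to be exact, and show that all of this failure is visible on $\cX$ and obstructs all zero-cycles. The study of Picard schemes over ramified bases goes back to Raynaud \cite{Ra79}. Li and Liu \cite[Theorem 1.3]{LL} related $H^2_\Delta(\cX)[u]$ to the Albanese variety of the special fiber, which suggested the prismatic formula.

\medskip
We do not obtain a formula for varieties without a semistable model. A separate construction shows that no general formula can depend only on the Picard scheme of $X$ over $K$.

\begin{theorem}[see Theorem \ref{any}]
Let $G$ be an abelian variety over $K$, let $U\subset G(K)$ be an open subgroup and let $d\ge2$. There is a smooth complete intersection $X\subset G\times\mathbb P^{d+1}$ of dimension $d$, with a rational point, such that $\Alb_X=G$ and the image of $\alb_X$ is $U$. For $d\ge3$, its Picard scheme is $\bPic_{G/K}\times\Z$.
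\end{theorem}

\section{Preliminaries}

\subsection{Tate duality}
For an abelian variety $G$ over $K$, the pairing $G^\vee(K)\times H^1(K,G)\to\Q/\Z$ is perfect. Dual homomorphisms are adjoint for it, and so are trace and restriction \cite[I.3]{Mi}.

Let $C\subset X$ be a smooth geometrically connected curve with a zero-cycle of degree one, and let $J$ be its Jacobian. Then $\CH_0(C)^0=J(K)$, and $J\to\Alb_X$ is dual, up to sign, to the restriction $A\to J$. Hence, for $\alpha\in H^1(K,A)$,
\begin{equation}\label{curve}
\alpha\text{ annihilates the image of }\CH_0(C)^0\iff\alpha\text{ maps to }0\text{ in }H^1(K,J).
\end{equation}

\subsection{Semistable abelian varieties}\label{ssav}
Let $G$ be an abelian variety with semistable reduction. Write $\cG$ for its N\'eron model, $\Phi_G$ for the geometric component group, and $c_G$ for the number of rational components. Let $T_G$ be the $\OO$-torus lifting the maximal torus of $\cG_k^0$, and $\Lambda_G$ its geometric cocharacter group. Uniformization gives the following, functorially in $G$ (\cite[Exp.~IX]{SGA7}, \cite{BX}).
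\begin{enumerate}[(a)]
\item The groups $T_G[n]$ embed in $\cG^0$. Over $K$, these embeddings are induced by a rigid analytic homomorphism $T_{G,K}\to G$.
\item There is an exact sequence
\[
0\to\Hom(\Lambda_{G^\vee},\Z)\to\Lambda_G\to\Phi_G\to0.
\]
For Galois invariant $\lambda\in\Lambda_G$, the point $\lambda(\pi)\in G(K)$ lies in the component given by $\lambda$.
\end{enumerate}

An exact sequence $0\to G_1\to G_2\to G_3\to0$ of such varieties splits up to isogeny. Therefore $\cG_2^0\to\cG_3^0$ is surjective on both fibers, hence faithfully flat. Also, the complex
\begin{equation}\label{lattices}
0\to\Lambda_{G_1}\to\Lambda_{G_2}\to\Lambda_{G_3}
\end{equation}
is rationally exact, and its last map has finite cokernel. By (a), $\Lambda_{G_1}/n\to\Lambda_{G_2}/n$ is injective for all $n$, so \eqref{lattices} is exact. Applied to the dual sequence, this shows that $\Hom(\Lambda_{G_2^\vee},\Z)\to\Hom(\Lambda_{G_3^\vee},\Z)$ is onto. Thus (b) gives
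\begin{equation}\label{cokphi}
\coker(\Phi_{G_2}\to\Phi_{G_3})=\coker(\Lambda_{G_2}\to\Lambda_{G_3}).
\end{equation}

The next lemma is a standard computation with $p$-adic volumes.

\begin{lemma}\label{volume}
Place the complex $\omega_{\cG_3}\to\omega_{\cG_2}\to\omega_{\cG_1}$ in degrees $0,1,2$, and let $\ell_i$ be the length of its $i$-th cohomology. Then
\[
\#\coker\bigl(G_2(K)\to G_3(K)\bigr)=q^{\ell_1-\ell_2}\,c_{G_1}c_{G_3}/c_{G_2}.
\]
\end{lemma}

\begin{proof}
For the measure defined by a generator $\eta_i$ of $\det\omega_{\cG_i}$, the volume of $G_i(K)$ is $v_i=c_{G_i}\cdot\#\cG_i^0(k)\cdot q^{-\dim G_i}$. Up to a unit, $\eta_2=\pi^{\ell_2-\ell_1}\eta_1\wedge\eta_3$. Integration along the fibers of $G_2(K)\to G_3(K)$ shows that the image has volume $q^{\ell_2-\ell_1}v_2/v_1$. So its index is $q^{\ell_1-\ell_2}v_1v_3/v_2$. Finally, $\#\cG_2^0(k)=\#\cG_1^0(k)\cdot\#\cG_3^0(k)$, because isogenous connected groups over a finite field have the same number of points.
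\end{proof}

\subsection{Semistable models}\label{models}
Let $\cX$ be a semistable model. Its Picard functor is an algebraic space, and the numerically trivial classes form an open subgroup $\bPic^\tau_{\cX/\OO}$ of finite type (\cite[8.3/1, 8.4/4]{BLR}, \cite[Exp.~XIII, \S4]{SGA6}). There is a functorial isomorphism
\begin{equation}\label{raynaud}
H^1(Z_{\bar k},\Z/n)=H^1(\cX_{\OO^{\rm sh}},\Z/n)\cong\Hom_{\OO^{\rm sh}}(\mu_n,\bPic^\tau_{\cX/\OO}),\qquad\chi\mapsto\hat\chi,
\end{equation}
by proper base change and \cite[Proposition 6.2.1]{Ra70}.

Suppose that $\cX$ is split. The Mayer--Vietoris spectral sequence gives
\[
H^1(\Gamma,\Z/n)=\ker\Bigl(H^1(Z,\Z/n)\to\bigoplus_iH^1(Z_i,\Z/n)\Bigr),
\]
and likewise over $\bar k$. So $\chi\in H^1(\Gamma,\Z/n)$ defines a $\Z/n$-torsor on $\cX$, and $\hat\chi$ is defined over $\OO$. This torsor is trivial at every closed point of $X$, because the point specializes into some $Z_i$. The maps $\hat\chi$ are compatible with the projections $\mu_{nm}\to\mu_n$, so symbols define a homomorphism $\Sigma\otimes K^\times\to H^1(K,A)$.

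We shall need the local class groups of a model after ramified base change. They are those of toric singularities; here is a direct proof.

\begin{lemma}\label{local}
Let $\cX$ be semistable, with each $Z_i$ geometrically irreducible. Let $\OO'$ be the ring of integers of a finite extension of $K$ of ramification index $e$, with uniformizer $\varpi$. Let $R$ be the local ring of $\cX_{\OO'}$ at a point of the special fiber, and let $Z_0,\dots,Z_r$ be the components through that point. Then $\Pic(R[1/\varpi])=0$. Moreover, the Weil divisor $\sum a_iZ_i$ on the normal scheme $\operatorname{Spec}R$ is principal if and only if the $a_i$ are all congruent modulo $e$.
\end{lemma}

\begin{proof}
Take local equations $x_i$ of the $Z_i$ in $\cX$, and multiply $x_0$ by a unit of $R$ so that $x_0\cdots x_r=\varpi^e$. Grade $\Z[t]=\Z[t_0,\dots,t_r]$ by the group $(\Z/e)^{r+1}/(1,\dots,1)$. Its degree zero part $\Z[t]_0$ maps to $R$ by $t_i^e\mapsto x_i$ and $t_0\cdots t_r\mapsto\varpi$. The graded ring $R'=R\otimes_{\Z[t]_0}\Z[t]$ is finite over its degree zero part $R$. The quotient $R'/(t_0,\dots,t_r)$ is a local ring of a smooth stratum, of dimension $\dim R-r-1$. Hence $R'$ is a regular local ring, and the $t_i$ are part of a regular system of parameters.

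Let $\mathfrak a\subset R[1/\varpi]$ be an invertible ideal. The ideal $R'\cap\mathfrak aR'[1/\varpi]$ is homogeneous and divisorial. It is therefore principal, and by Nakayama's lemma it has a homogeneous generator. Multiplying by a monomial gives a generator of $\mathfrak aR'[1/\varpi]$ of degree zero, and this generates $\mathfrak a$.

The congruences suffice because $\operatorname{div}x_i=eZ_i$ and $\operatorname{div}\varpi=\sum Z_i$. Conversely, suppose $\operatorname{div}f=\sum a_iZ_i$. Then $f^e/\prod x_i^{a_i}$ is a unit, so $f/\prod t_i^{a_i}$ is a homogeneous unit of $R'$. Homogeneous elements of non-zero degree lie in $(t_0,\dots,t_r)$. So this unit has degree zero, which gives the congruences.
\end{proof}

\section{Main Theorem}

\begin{theorem}\label{main}
Let $\cX$ be a split semistable model of $X$.
\begin{enumerate}[(i)]
\item $\Ann(X)$ is generated by the image of $H^1_{\rm fppf}(\OO,P)$ and the symbols $(\chi,f)$ with $\chi\in\Sigma$ and $f\in K^\times$.
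\item There is an exact sequence $H^1_{\rm fppf}(\OO,P)\to\Ann(X)\to\Sigma/\Sigma_{\rm div}\to0$.
\item $\#\coker(\alb_X)=q^\delta\cdot\#F\cdot\#(\Sigma/\Sigma_{\rm div})$.
\end{enumerate}
\end{theorem}

The proof takes up \S\S\ref{s:curve}--\ref{s:order}, where $\cX$ is assumed split.

\subsection{A curve in the model}\label{s:curve}

\begin{lemma}\label{lefschetz}
There is a semistable curve $\cC\subset\cX$, cut out by $d-1$ successive hypersurfaces transversal to the strata, such that $\bPic^\tau_{\cX/\OO}\to\bPic^0_{\cC/\OO}$ is a monomorphism.
\end{lemma}

\begin{proof}
We use the Enriques--Severi--Zariski argument. Suppose $d\ge2$. By the Bertini theorem of Poonen and Jannsen--Saito (\cite{Po}, \cite[Theorem 4.2]{SS10}), there are hypersurfaces $H$ of arbitrarily large degree $m$ that meet all strata transversally. Then $\cX\cap H$ is semistable.

Let $V$ be the geometric generic or special fiber of $\cX$. It is Cohen--Macaulay, and its numerically trivial line bundles $L$ form a bounded family. For large $m$, Serre duality and Serre vanishing give $H^i(V,L(-m))=0$ for $i\le1$ and all such $L$. Thus $H^0(V,L)=H^0(V\cap H,L)$, and $H^1(V,\OO_V)$ injects into $H^1(V\cap H,\OO_{V\cap H})$.

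If $L$ is trivial on $V\cap H$, a trivialization and its inverse extend to sections of $L$ and $L^{-1}$. Their product is $1$, so $L$ is trivial. Hence both fibers of the kernel of $\bPic^\tau_{\cX/\OO}\to\bPic^\tau_{\cX\cap H/\OO}$ have one geometric point and zero Lie algebra. This kernel is unramified and radicial over $\OO$, so it is trivial. Now induct on $d$.
\end{proof}

In particular, $\bPic^\tau_{\cX/\OO}$ is a separated scheme. Fix such a $\cC$, with generic fiber $C$ and Jacobian $J$. The curves $C_i=\cC\cap Z_i$ are smooth and geometrically connected, and each stratum of dimension $d-1$ contains a node of $\cC$.

By the Weil bounds, the part of $C_i$ away from the nodes carries a zero-cycle of degree one. Lift it to a zero-cycle $z_i$ on $C$ supported on unramified points. We have $\cJ^0=\bPic^0_{\cC/\OO}$, and the classes $z_i-z_j$ generate $\Phi_J$ \cite[9.5/4, 9.6/1]{BLR}. Hence
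\begin{equation}\label{onto}
J(K)\to\Phi_J\text{ is surjective},\qquad F=\coker(\Phi_J\to\Phi_{\Alb_X}).
\end{equation}
By Lemma \ref{lefschetz}, $A$ embeds in $J$. Putting $B=J/A$ and $N=B^\vee$, we obtain dual exact sequences of semistable abelian varieties
\begin{equation}\label{two}
0\to A\to J\to B\to0,\qquad0\to N\to J\to\Alb_X\to0.
\end{equation}

\begin{proposition}\label{exact}
The sequence $0\to P\to\cJ^0\to\cB^0\to0$ is exact for the fppf topology.
\end{proposition}

\begin{proof}
We may assume $d\ge2$. By \S\ref{ssav}, the last map is faithfully flat. Its kernel $Q$ is therefore flat with generic fiber $A$, and we have a monomorphism $P\to Q$. Let $\OO'$ be the ring of integers of a finite extension $K'$ over which $C$ has a point. We first prove that $P(\OO')=Q(\OO')$.

A point of $Q(\OO')$ is given by an algebraically trivial line bundle $L$ on $X_{K'}$, together with an extension $\mathcal M$ of $L|_C$ to $\cC_{\OO'}$ that has degree zero on every $C_i$. Extend $L$ to a reflexive sheaf $\mathcal E$ of rank one on $\cX_{\OO'}$. The $Z_i$ correspond bijectively to the $C_i$. So after twisting by a vertical Weil divisor, we may assume that $\mathcal E$ and $\mathcal M$ are the same extension of $L|_C$ on the smooth locus of $\cC_{\OO'}$.

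We claim that $\mathcal E$ is invertible. By Lemma \ref{local}, near each point of the special fiber it has a rational section with vertical divisor $\sum a_iZ_i$. At a node of the curve on $Z_i\cap Z_j$, this section restricts to a rational section of $\mathcal M$ with divisor $a_iC_i+a_jC_j$. Lemma \ref{local} for $\cC$ gives $a_i\equiv a_j\pmod e$, so $\mathcal E$ is invertible there. It is therefore invertible at the generic point of every stratum of dimension $d-1$. Now take any point of the special fiber. Applying the lemma at the generic points of the strata of dimension $d-1$ through it, we find that all its $a_i$ are congruent. This proves the claim.

Let $h$ be the hyperplane class and $E_i$ the class of $\mathcal E|_{Z_i}$. Since $\deg(\mathcal M|_{C_i})=0$, we have $E_i\cdot h^{d-1}=0$. By the Hodge index theorem, $E_i^2\cdot h^{d-2}\le0$, with equality only if $E_i$ is numerically trivial. On the other hand,
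\[
\sum_iE_i^2\cdot h^{d-2}=L^2\cdot h^{d-2}=0.
\]
So $\mathcal E$ defines an $\OO'$-point of $\bPic^\tau_{\cX/\OO}$. Its generic point is in $A$, so it lies in $P$. Thus $P(\OO')=Q(\OO')$.

By Zariski's main theorem, $P$ is open in an integral scheme $\overline P$ that is finite over $Q$ and has generic fiber $A$. A closed point of $\overline P\setminus P$ would lie on an $\OO'$-point of $\overline P$, for some $\OO'$ as above. This is impossible, since $P(\OO')=Q(\OO')$ and $\overline P$ is separated. Hence $P\to Q$ is a finite monomorphism, that is, a closed immersion. As $Q$ is flat, it is an isomorphism.
\end{proof}

In particular $\cA^0\to\cJ^0$ factors through $P$, as asserted in the definition of $\delta$.

\subsection{Orthogonality}

\begin{proposition}\label{orth}
The image of $H^1_{\rm fppf}(\OO,P)$ and all symbols lie in $\Ann(X)$.
\end{proposition}

\begin{proof}
Fix a zero-cycle $w$ of degree one on $X$, and let $z=\sum n_x[x]$ be any zero-cycle of degree zero.

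Choose a smooth geometrically connected curve $C'\subset X$ containing the supports of $z$ and $w$ \cite{AK}. Let $J'$ be its Jacobian, and let $\cC'$ be a resolution of its closure in $\cX$. Since $C'$ has a zero-cycle of degree one, $\bPic^0_{\cC'/\OO}$ is the identity component $\cJ'^0$ of the N\'eron model \cite[9.5/4]{BLR}. So $A\to J'$ extends to $P\to\cJ'^0$. By Lang's theorem and Hensel's lemma, $H^1_{\rm fppf}(\OO,\cJ'^0)=0$. Hence $H^1_{\rm fppf}(\OO,P)$ maps to zero in $H^1(K,J')$, and it annihilates $\alb_X(z)$ by \eqref{curve}.

Next let $\chi\in\Sigma$ have exact order $n$. Then $\hat\chi$ has order $n$. Since $P$ is separated, $\hat\chi$ embeds $\mu_{n,K}$ in $A$. The dual of $A\to A/\mu_n$ is an isogeny $G'\to\Alb_X$ with kernel $\Z/n$. The symbol $(\chi,f)$ dies in $H^1(K,A/\mu_n)$, so it annihilates the image of $G'(K)$. It remains to see that $\alb_X(z)$ is killed by the boundary map $\partial':\Alb_X(K)\to H^1(K,\Z/n)$.

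Let $a:X\to\Alb_X$ be the Albanese morphism based at $w$. The pullback of $G'$ by $a$ is a $\Z/n$-torsor whose associated homomorphism $\mu_n\to A$ is $\pm\hat\chi$. It thus differs from the torsor $\pm\chi$ by a constant class $\gamma\in H^1(K,\Z/n)$. The torsor $\chi$ is trivial at all closed points, so
\[
\partial'(\alb_X(z))=\sum_xn_x\operatorname{cores}_{K(x)/K}\partial'(a(x))=\sum_xn_x[K(x):K]\,\gamma=0.\qedhere
\]
\end{proof}

\subsection{Generation}

Let $\Gamma_C$ be the dual graph of $\cC_{\bar k}$. Then $\Lambda_J=H^1(\Gamma_C,\Z)$. The natural map $\Gamma_C\to\Gamma$ is constant on Galois orbits.

\begin{lemma}\label{sigma}
Pullback identifies $\Sigma$ with $\ker(\Lambda_J\otimes\Q/\Z\to\Lambda_B\otimes\Q/\Z)$. Consequently,
\[
\Sigma_{\rm div}=\Lambda_A\otimes\Q/\Z,\qquad\Sigma/\Sigma_{\rm div}\cong\coker(\Lambda_J\to\Lambda_B).
\]
\end{lemma}

\begin{proof}
Work over $\OO^{\rm sh}$. Under \eqref{raynaud} for $\cC$, the subgroup $\Lambda_J/n=\Hom(\mu_n,T_J)$ corresponds to the covers that are trivial on every $C_{i,\bar k}$. An element of it dies in $\Lambda_B/n$ if and only if the composite $\mu_n\to\cB^0$ is zero. By Proposition \ref{exact}, this means that it factors through $P$. It is then $\hat\chi$ for a unique $\chi\in H^1(Z_{\bar k},\Z/n)$.

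A connected \'etale cover of $Z_{i,\bar k}$ stays connected over $C_{i,\bar k}$, which is an intersection of ample divisors. So $\chi$ is trivial on all $C_{i,\bar k}$ if and only if it is trivial on all $Z_{i,\bar k}$, that is, if and only if $\chi\in H^1(\Gamma,\Z/n)$. This proves the first assertion. The others follow from \eqref{lattices} and the snake lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
Let $\partial:B(K)\to H^1(K,A)$ be the boundary map of \eqref{two}. By \eqref{curve}, $\Ann(X)\subset\partial B(K)$. In view of Proposition \ref{orth}, it suffices for (i) to show that $\partial B(K)$ is contained in the group generated by the stated classes.

Take $\chi\in\Sigma[n]$. Lift a cocycle representing it to an integral $1$-cochain on $\Gamma$, and pull this back to the graph $\Gamma_C$. The result is a Galois invariant element $\lambda'\in\Lambda_J$ whose restriction to $\mu_n$ is $\pm\hat\chi$. By Lemma \ref{sigma}, its image in $\Lambda_B$ is $n\lambda$ for some $\lambda$, which is again invariant. By the same lemma, these $\lambda$ represent all classes of $\coker(\Lambda_J\to\Lambda_B)$.

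The point $\lambda'(\pi^{1/n})\in J(\overline K)$ lifts $\lambda(\pi)\in B(K)$. So $\partial\lambda(\pi)$ is represented by the cocycle $\sigma\mapsto\lambda'(\sigma\pi^{1/n}/\pi^{1/n})$, and
\[
\partial\lambda(\pi)=\pm(\chi,\pi).
\]
By \S\ref{ssav}(b) and \eqref{onto}, the components of the points $\lambda(\pi)$ and of the image of $J(K)$ generate $\Phi_B$. Therefore $B(K)$ is generated by the $\lambda(\pi)$, the image of $J(K)$, and $\cB^0(\OO)$. The map $\partial$ kills the image of $J(K)$. By Proposition \ref{exact} and the vanishing of $H^1_{\rm fppf}(\OO,\cJ^0)$, it maps $\cB^0(\OO)$ onto the image of $H^1_{\rm fppf}(\OO,P)$. This proves (i), and also
\begin{equation}\label{samecurve}
\Ann(X)\cong\coker\bigl(J(K)\to B(K)\bigr),\qquad\operatorname{im}(\alb_X)=\operatorname{im}\bigl(J(K)\to\Alb_X(K)\bigr).
\end{equation}

We have seen that $B(K)\to\Phi_B$ is onto. So the quotient of $\Ann(X)$ by the image of $H^1_{\rm fppf}(\OO,P)$ is $\coker(\Phi_J\to\Phi_B)$. By \eqref{cokphi} and Lemma \ref{sigma}, this is $\Sigma/\Sigma_{\rm div}$.
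\end{proof}

\subsection{The order}\label{s:order}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Proposition \ref{exact} gives $\omega_P=\omega_{\cJ}/\omega_{\cB}$. By \eqref{samecurve} and Lemma \ref{volume},
\[
\#\Ann(X)=q^\delta\,c_Ac_B/c_J.
\]
The Galois action on $\Phi_J$ and $\Phi_B$ is trivial, since all their components contain rational points. It is trivial on $\Lambda_A$ by Lemma \ref{sigma}, hence on $\Phi_A$. So $c_Ac_B/c_J$ is the multiplicative Euler characteristic of the complex $\Phi_A\to\Phi_J\to\Phi_B$, placed in degrees $0,1,2$.

By \S\ref{ssav}(b), this complex is the quotient of $\Lambda_A\to\Lambda_J\to\Lambda_B$ by the $\Z$-dual of $\Lambda_N\to\Lambda_J\to\Lambda_{\Alb_X}$. By \eqref{lattices} and Lemma \ref{sigma}, the first has cohomology only in degree $2$, of order $\#(\Sigma/\Sigma_{\rm div})$. By \eqref{lattices}, \eqref{cokphi} and \eqref{onto}, the dual complex has cohomology only in degree $1$, of order $\#F$. Hence $c_Ac_B/c_J=\#F\cdot\#(\Sigma/\Sigma_{\rm div})$.
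\end{proof}

\begin{remark}
If $v_K(p)<p-1$, then $0\to\cA\to\cJ\to\cB$ is exact \cite[7.5/4]{BLR}. So $\cA^0$ is open in $P$, and $\delta=0$. The Albanese cokernel then has order $\#F\cdot\#(\Sigma/\Sigma_{\rm div})$. This extends \cite[Theorem 1.2]{Kai} to split semistable reduction.
\end{remark}

\subsection{Non-split models}

Let $\cX$ be any semistable model. Let $k_i$ be the field of constants of $Z_i$, and put $d_i=[k_i:k]$. For a zero-cycle $z$ on $X$ with closure $\bar z$, set $m_i(z)=(\bar z\cdot Z_i)/d_i$. Then $\deg z=\sum d_im_i(z)$. Lifting zero-cycles of degree $d_i$ from the smooth locus of $Z$, we see that $m=(m_i)$ maps $Z_0(X)$ onto $\Z^I$. It therefore maps the cycles of degree zero onto
\[
D=\Bigl\{(m_i)\in\Z^I:\sum d_im_i=0\Bigr\}.
\]
Choose a finite unramified extension $K'$ over which $\cX$ splits. Let $W\subset H^1(K,A)$ be the inverse image of $\Ann(X_{K'})$, a group described by Theorem \ref{main}.

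\begin{theorem}\label{nonsplit}
For $\alpha\in W$, the value $\langle\alb_X(z),\alpha\rangle$ depends only on $m(z)$. The resulting sequence
\[
0\to\Ann(X)\to W\to\Hom(D,\Q/\Z)
\]
is exact.
\end{theorem}

\begin{proof}
Adjunction of trace and restriction gives $\Ann(X)\subset W$, so only the first assertion needs proof. Since $H^3(K,\mathbb G_m)=0$, the image of $\alpha$ in $H^1(K,\Pic\overline X)$ comes from a class $\beta\in\Br(X)$. For $z$ of degree zero, $\langle\alb_X(z),\alpha\rangle$ is the Brauer--Manin evaluation $\beta(z)$, up to a universal sign. This follows from \cite{Li} by restricting to a curve through the support of $z$; compare \cite[Proposition 3.4]{Kai}.

The variety $X_{K'}$ has a zero-cycle of degree one. So $\beta_{K'}$, modified by a constant, vanishes at all closed points. Saito and Sato proved that such a class extends to any regular proper model \cite[Theorem 1.1.3]{SS14}; their purity hypothesis holds by \cite{Ces}. Thus $\beta$ extends to the model after a finite unramified extension. Its residue along $Z_i$ is therefore defined, and comes from an element $r_i\in H^1(k_i,\Q/\Z)=\Q/\Z$.

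Let a closed point $x\in X$ specialize to $s\in Z$. Let $R$ be the henselian local ring of $\cX$ at $s$, and let $x_i$ be equations of the components through $s$. The class $\beta$ dies on $R^{\rm sh}[1/\pi]$, which has trivial Picard group. So on $R[1/\pi]$ it comes from
\[
H^2\bigl(k(s),R^{\rm sh}[1/\pi]^\times\bigr)=\Br(R)\oplus\bigoplus_{Z_i\ni s}H^1(k(s),\Q/\Z).
\]
As $\Br(R)=0$, it is a sum of cyclic classes $(\rho_i,x_i)$. Taking residues shows that $\rho_i$ is the restriction of $r_i$. If $\kappa$ is the residue field of the local field $K(x)$, it follows that
\[
\operatorname{inv}\beta(x)=\sum_{Z_i\ni s}v_{K(x)}(x_i)\,[\kappa:k_i]\,r_i=\sum_im_i(x)\,r_i.\qedhere
\]
\end{proof}

\section{The case of good reduction}

\begin{theorem}\label{good}
Let $\cX$ be a smooth projective model of $X$.
\begin{enumerate}[(i)]
\item $\coker(\alb_X)$ is canonically dual to $H^1_{\rm fppf}(\OO,P)$ and has order $q^\delta$. The map $\cA\to P$ is the normalization, and its conductor is generated by $\pi^\delta$ as an ideal of $\OO_{\cA}$.
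\item $\alb_X$ is surjective if and only if $P$ is smooth. This holds if $\bPic_{\cX/\OO}$ is smooth.
\item For every finite extension $L/K$, we have $\#\coker(\alb_{X_L})=(\#\coker(\alb_X))^{[L:K]}$.
\item $\delta=(p-1)\cdot\length_{\fS}H^2_\Delta(\cX)[u^\infty]$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i)--(iii)]
The curve $\cC$ is smooth, so all the abelian varieties in \eqref{two} have good reduction. Proposition \ref{exact} and \eqref{samecurve} give
\[
H^1_{\rm fppf}(\OO,P)=\coker\bigl(\cJ(\OO)\to\cB(\OO)\bigr)=\Ann(X).
\]
The order is $q^\delta$ because $F$ and $\Sigma$ vanish.

The map $\nu:\cA\to P$ is proper and birational. It is finite, because its composite with a suitable map $P\subset\cJ\to\cA$ is an isogeny. So it is the normalization. In the notation of Lemma \ref{volume}, the dualizing sheaf of $P$ is free on $\eta_J/\eta_B=\pi^{-\delta}\eta_A$, and that of $\cA$ is free on $\eta_A$. Duality for $\nu$ shows that the conductor is $\pi^\delta\OO_{\cA}$. This proves (i).

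Consequently $\delta=0$ if and only if $\nu$ is an isomorphism, that is, if and only if $P$ is smooth. If $\bPic_{\cX/\OO}$ is smooth, its irreducible component $P$ is open, hence smooth. This proves (ii). Finally, the formation of $P$ and $\cA$ commutes with the base change $\OO\to\OO_L$. So $\delta$ is multiplied by the ramification index, which gives (iii).
\end{proof}

For (iv), let $E\in\fS$ be the Eisenstein polynomial of $\pi$, and let $\mathfrak m$ be the maximal ideal of $\fS$. We use the following facts about smooth proper $\OO$-schemes $\mathcal Y$ (\cite[Theorems 1.8 and 15.3]{BS}, \cite[\S4]{BMS}, \cite[\S4.5]{ALB}).
\begin{enumerate}[(a)]
\item The complex $R\Gamma_\Delta(\mathcal Y)$ is perfect. Its derived reduction modulo $E$ has a functorial filtration with graded pieces $R\Gamma(\mathcal Y,\Omega^j)[-j]$. We use $E$ to trivialize twists.
\item The $H^i_\Delta(\mathcal Y)$ are Breuil--Kisin modules. In particular they are free after inverting $p$, so their $u$-power torsion is their $\mathfrak m$-power torsion. \'Etale realization is exact on such modules, kills exactly those of finite length, and sends $H^i_\Delta(\mathcal Y)$ to $H^i(\mathcal Y_{\overline K},\Z_p)$.
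\item For curves and abelian schemes these modules are free. For an abelian scheme $\cG$, the Frobenius $\varphi^*H^1_\Delta(\cG)\to H^1_\Delta(\cG)$ is injective, with cokernel functorially isomorphic to $\omega_{\cG}$.
\end{enumerate}

\begin{proof}[Proof of (iv)]
Choose the hypersurfaces in Lemma \ref{lefschetz} of such large degree that $H^0(Z,\Omega^1)\to H^0(\cC_k,\Omega^1)$ is injective as well. At each step this follows from the vanishing of $H^0(Z,\Omega^1_Z(-m))$ and $H^0(Z\cap H,\OO(-m))$.

Let $\mathcal R$ be the fiber of $R\Gamma_\Delta(\cX)\to R\Gamma_\Delta(\cC)$. On special fibers, restriction is bijective on $H^0(\OO)$ and injective on $H^1(\OO)$ and $H^0(\Omega^1)$. By (a), $\mathcal R\otimes^L_{\fS}k$ has no cohomology in degrees below $2$. So $\mathcal R$ is represented by a complex of finite free modules in degrees $\ge2$. Over the two-dimensional regular local ring $\fS$, the kernel of a map of finite free modules is free. Hence $H^2(\mathcal R)$ is free, and so is the first term of the exact sequence
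\[
0\to H^1_\Delta(\cX)\to H^1_\Delta(\cC)\to H^2(\mathcal R)\to H^2_\Delta(\cX)\to H^2_\Delta(\cC).
\]
Put $M=H^1_\Delta(\cC)/H^1_\Delta(\cX)$, a submodule of $H^2(\mathcal R)$. Free modules have depth two, so
\[
\mathfrak N:=H^2_\Delta(\cX)[u^\infty]=H^0_{\mathfrak m}\bigl(H^2(\mathcal R)/M\bigr)\cong H^1_{\mathfrak m}(M).
\]

Let $\cA^\vee$ and $\mathcal N$ be the abelian schemes extending $\Alb_X$ and $N$. A zero-cycle of degree one on $C$ gives compatible maps $\cC\to\cJ$ and $\cX\to\cA^\vee$. On $H^1_\Delta$ they induce maps of free modules which, by (b), are bijective away from $\mathfrak m$. These maps are therefore bijective, and $M=H^1_\Delta(\cJ)/H^1_\Delta(\cA^\vee)$.

By (b) and \eqref{two}, the map $M\to H^1_\Delta(\mathcal N)$ has kernel and cokernel of finite length. The kernel vanishes because $M$ is torsion-free, and the cokernel is then $H^1_{\mathfrak m}(M)$. We obtain an exact sequence
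\[
0\to H^1_\Delta(\cA^\vee)\to H^1_\Delta(\cJ)\to H^1_\Delta(\mathcal N)\to\mathfrak N\to0.
\]
The endomorphism $\varphi$ of $\fS$ is flat, and $\varphi^*$ multiplies lengths by $p$. By (c), the cohomology of $\omega^\bullet=[\omega_{\cA^\vee}\to\omega_{\cJ}\to\omega_{\mathcal N}]$ fits in an exact sequence
\[
0\to H^1(\omega^\bullet)\to\varphi^*\mathfrak N\to\mathfrak N\to H^2(\omega^\bullet)\to0.
\]
Lemma \ref{volume} now shows that $\coker(J(K)\to\Alb_X(K))$ has order $q^{(p-1)\length\mathfrak N}$. By \eqref{samecurve} and (i), this order is $q^\delta$.
\end{proof}

\begin{remark}
The module $\mathfrak N$ can be non-zero already when $v_K(p)=p-1$; see the construction in \cite[Example 1.10]{LL}. By (iii), the Albanese cokernel then grows exponentially with $[L:K]$. The right side of (L) stays bounded, as one sees by choosing a finitely generated Galois submodule of $\Pic(\overline X)$ that surjects onto $\NS(\overline X)$. By \eqref{samecurve} and \eqref{curve}, that side is always a subgroup of $\Ann(X)$. So, for good reduction, (L) holds over all finite extensions of $K$ exactly when $P$ is smooth.
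\end{remark}

\begin{remark}\label{charp}
Theorem \ref{main} and Theorem \ref{good}(i)--(iii) hold over local fields of characteristic $p$. One takes $A=(\bPic^0_{X/K})_{\rm red}$, uses fppf cohomology for $\mu_n$, and replaces Tate's theorem by Milne's \cite[III.7.8]{Mi}. The only other change is in Proposition \ref{orth}, where the cycles must first be moved to separable points. For this, note that general hypersurfaces of large degree through a closed point $x$ cut out a curve that is regular at $x$ and smooth elsewhere. On this curve, $x$ is a difference of very ample divisors, and general members of their linear systems are \'etale over $K$. In particular, both groups in \cite[Theorem 1.6]{KM} vanish.
\end{remark}

\section{The case of arbitrary reduction}

\begin{theorem}\label{any}
Let $G$ be an abelian variety over $K$, let $U\subset G(K)$ be an open subgroup, and let $d\ge2$. There is a smooth $d$-dimensional complete intersection $X$ of ample divisors in $Y=G\times\mathbb P^{d+1}$ such that $X(K)\ne\emptyset$, $\Alb_X=G$ and $\operatorname{im}(\alb_X)=U$. If $d\ge3$, then $\bPic_{Y/K}\to\bPic_{X/K}$ is an isomorphism.
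\end{theorem}

\begin{proof}
Put $m=\dim Y$. Choose a finite set $S\subset Y(K)$ whose projection to $G$ contains $0$ and generates $U$ topologically. Call a closed point $y\in Y$ \emph{good} if $\Tr_{K(y)/K}(\operatorname{pr}_Gy)\in U$. We shall find a smooth ample hypersurface through $S$ all of whose closed points are good.

There are two sources of good points. First, choose a finite Galois extension $L_0/K$ that kills the finite annihilator of $U$ in $H^1(K,G^\vee)$. Then $\Tr_{L_0/K}G(L_0)\subset U$, so $y$ is good if $K(y)\supset L_0$. Second, choose $n\ge1$ with $nG(K)\subset U$. Multiplication by $n$ has a $K$-analytic section over an open polydisc around $0$. So $S$ has an open neighborhood $\Omega$ in the Berkovich space of $Y$ such that every closed point $y\in\Omega$ satisfies $\operatorname{pr}_Gy\in U+nG(K(y))$. These points are good too.

The group $G_K$ is torsion-free, because it has finite cohomological dimension. So the compact set $\{\sigma^{m!}:\sigma\in G_K\setminus G_{L_0}\}$ avoids an open normal subgroup $G_L\subset G_{L_0}$. Thus every element of $\Gal(L/K)$ of order at most $m$ acts trivially on $L_0$. Put $r=[L:K]$.

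Let $\mathcal L$ be a sufficiently ample line bundle on $Y$, and let $V$ be the space of its sections vanishing on $S$. Then $V$ has no base points outside $S$. Choose $s\in V\otimes L$ such that no $m+1$ of the conjugates $gs$, for $g\in\Gal(L/K)$, have a common zero outside $S$. This is possible because a general tuple in $V_{\overline K}^r$ has this property, and tuples of conjugates are Zariski dense.

Give $\mathcal L$ a model metric defined over $K$. The complement of $\Omega$ is compact. So there is $c>0$ such that, for all $y\in Y(\overline K)$ outside $\Omega$, the set
\[
T(y)=\{g\in\Gal(L/K):\|(gs)(y)\|<c\}
\]
has at most $m$ elements. By \cite{AK}, there is a section $t$ of $\mathcal L^r$ whose zero locus is smooth and contains $S$. Scale it so that $\|t\|\le1$. For all but finitely many $\epsilon\in K$, the hypersurface
\[
X_1:\quad\prod_{g\in\Gal(L/K)}gs+\epsilon t=0
\]
is smooth. It is defined over $K$ and contains $S$. Choose such an $\epsilon$ with $|\epsilon|<c^r$.

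Let $y\in X_1(\overline K)$ lie outside $\Omega$. The equation shows that $T(y)$ is non-empty. This set is stable under left multiplication by the image of $G_{K(y)}$ in $\Gal(L/K)$. That image therefore has order at most $m$, and so acts trivially on $L_0$. Hence $K(y)\supset L_0$. It follows that all closed points of $X_1$ are good.

Cut $X_1$ by further ample hypersurfaces through $S$ to obtain a smooth $X$ of dimension $d$ \cite{AK}. The assertions about $\Alb_X$ and $\bPic_{X/K}$ are the Lefschetz theorems. The image of $\alb_X$ lies in $U$, because all closed points are good. It is an open subgroup containing the projection of $S$, so it equals $U$.
\end{proof}

\begin{thebibliography}{SGA7}

\bibitem[AK]{AK} A. Altman and S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra \textbf{7} (1979).

\bibitem[ALB]{ALB} J. Ansch\"utz and A.-C. Le Bras, \emph{Prismatic Dieudonn\'e theory}, Forum Math. Pi \textbf{11} (2023).

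\bibitem[BMS]{BMS} B. Bhatt, M. Morrow and P. Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[BS]{BS} B. Bhatt and P. Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BX]{BX} S. Bosch and X. Xarles, \emph{Component groups of N\'eron models via rigid uniformization}, Math. Ann. \textbf{306} (1996).

\bibitem[\v Ce]{Ces} K. \v Cesnavi\v cius, \emph{Purity for the Brauer group}, Duke Math. J. \textbf{168} (2019).

\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Notes sur l'application d'Albanese pour les z\'ero-cycles}, arXiv:2504.21726.

\bibitem[Kai]{Kai} W. Kai, \emph{A higher dimensional generalization of Lichtenbaum duality in terms of the Albanese map}, Compos. Math. \textbf{152} (2016); arXiv:1512.02026.

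\bibitem[KM]{KM} A. Krishna and S. Majumder, \emph{Zero-cycles and Brauer group over local fields of finite characteristic}, arXiv:2612.14945.

\bibitem[LL]{LL} S. Li and T. Liu, \emph{On the $u^\infty$-torsion submodule of prismatic cohomology}, arXiv:2204.03411.

\bibitem[Li]{Li} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969).

\bibitem[Mi]{Mi} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.

\bibitem[Po]{Po} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. \textbf{160} (2004).

\bibitem[Ra70]{Ra70} M. Raynaud, \emph{Sp\'ecialisation du foncteur de Picard}, Publ. Math. IH\'ES \textbf{38} (1970).

\bibitem[Ra79]{Ra79} M. Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque \textbf{64} (1979).

\bibitem[SS10]{SS10} S. Saito and K. Sato, \emph{A finiteness theorem for zero-cycles over $p$-adic fields}, with an appendix by U. Jannsen, Ann. of Math. \textbf{172} (2010).

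\bibitem[SS14]{SS14} S. Saito and K. Sato, \emph{Zero-cycles on varieties over $p$-adic fields and Brauer groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014).

\bibitem[SSu]{SSu} S. Saito and R. Sujatha, \emph{A finiteness theorem for cohomology of surfaces over $p$-adic fields and an application to Witt groups}, Proc. Sympos. Pure Math. \textbf{58}, Part 2 (1995).

\bibitem[SGA6]{SGA6} P. Berthelot, A. Grothendieck and L. Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem[SGA7]{SGA7} A. Grothendieck, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\end{thebibliography}

\end{document}
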